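\documentclass[a4paper,oneside,11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wT}{\widetilde T}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

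\title[Norm-increasing $m$-concave operators]{The wandering subspace property for norm-increasing $m$-concave operators of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimorin asked whether every norm-increasing $m$-concave operator $T$ admits Wold-type decomposition. This is known to fail for each $m\ge3$, and Suciu has proved that it holds for $m=3$ if $\ker T^*$ is finite-dimensional. We settle the case of finite-dimensional $\ker T^*$ for every $m$: the restriction of $T$ to each invariant subspace admits Wold-type decomposition. If $T$ is also analytic, each invariant subspace is generated by at most $\dim\ker T^*$ wandering vectors. For the decomposition, it suffices that the compression of $T^{*(m-1)}T^{m-1}-I$ to $\ker T^*$ have finite rank. No Schatten class can replace finite rank: we construct an analytic norm-increasing $3$-isometry without the wandering subspace property for which this compression lies in all the Schatten classes.
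\end{abstract}

\maketitle

\section{Introduction}

An invariant subspace of the shift on the Hardy space can be recovered from those of its vectors which are orthogonal to its image under the shift. This form of Beurling's theorem survives in some spaces where the shift is not isometric. Richter \cite{R} proved it for the Dirichlet space, and Aleman, Richter and Sundberg \cite{ARS} for the Bergman space. Richter's proof rests on a second order inequality for the norms along an orbit, and Shimorin \cite{S} asked whether inequalities of higher order would serve as well. We show that they do, at every order, as soon as the wandering subspace is finite-dimensional.

Hilbert spaces are complex and separable, operators are bounded, and invariant subspaces are closed. We write $\N$ for the non-negative integers, $\D$ for the open unit disc, and $\sigma$ for the normalized arc length on the unit circle $\T$. Let $T\in\mathcal B(\Hc)$. The smallest $T$-invariant subspace containing a set $X$ is denoted by $[X]_T$, and $T^\infty(\Hc):=\bigcap_n T^n\Hc$ is the {\it hyper-range} of $T$. The operator $T$ is {\it analytic} if $T^\infty(\Hc)=\{0\}$, and it has the {\it wandering subspace property} if $[\ker T^*]_T=\Hc$. It admits {\it Wold-type decomposition} if $T^\infty(\Hc)$ reduces $T$ to a unitary and
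$$\Hc=T^\infty(\Hc)\oplus[\ker T^*]_T.$$
For $j\in\N$, put
$$\beta_j(T):=\sum_{k=0}^j(-1)^{j-k}\binom jk T^{*k}T^k.$$
Then $T$ is {\it norm-increasing} if $\beta_1(T)\ge0$, an {\it $m$-isometry} if $\beta_m(T)=0$, and {\it $m$-concave} if $\beta_m(T)\le0$. Throughout, $m\ge2$ is an integer. These three properties pass to restrictions to invariant subspaces.

\begin{question}[{\cite[p.~185]{S}}]\label{Q}
Does every norm-increasing $m$-concave operator admit Wold-type decomposition?
\end{question}

The hyper-range of such an operator always reduces it to a unitary \cite[Proposition 3.4]{S}, so the issue is whether analyticity implies the wandering subspace property. For $m=2$ it does \cite{R}. For larger $m$, sufficient operator inequalities are given in \cite[Theorem 3.8]{S} and \cite[Theorem 5.7]{GGR}. Anand, Chavan and Trivedi \cite[Example 3.1]{ACT} found analytic cyclic $3$-isometries without the wandering subspace property which are norm-increasing on a hyperplane, but not on the whole space. They also proved that, in a counterexample to Question \ref{Q}, the analytic part of the space exceeds $[\ker T^*]_T$ by infinitely many dimensions \cite[Theorem 4.3]{ACT}.

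Building on \cite{CT2}, Kujur \cite{K} gave counterexamples for $m\ge4$ among weighted shifts on a rootless directed tree. He also showed that weighted shifts on directed trees give none for $m=3$, contrary to an announcement in the preprint \cite{CT1}. A counterexample of order three is due to Suciu \cite[Proposition 3.1]{Su}. In his example $\ker T^*$ is infinite-dimensional, and he showed that at this order it has to be.

\begin{theorem}[{\cite[Theorem 2.2]{Su}}]\label{Suciu}
If $T$ is norm-increasing and $3$-concave and $\dim\ker T^*<\infty$, then the restriction of $T$ to each invariant subspace admits Wold-type decomposition.
\end{theorem}

To state our results, let $P$ be the orthogonal projection onto $\ker T^*$, and put
$$\Gamma_k(T):=P(T^{*k}T^k-I)|_{\ker T^*},\qquad k\ge1.$$

\begin{theorem}\label{main}
The following statements hold:
\begin{enumerate}
\item[(i)] Let $m\ge2$ and let $T$ be a norm-increasing $m$-concave operator. If $\Gamma_{m-1}(T)$ has finite rank, in particular if $\dim\ker T^*<\infty$, then the restriction of $T$ to each invariant subspace admits Wold-type decomposition.
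\item[(ii)] Let $m\ge2$ and let $T$ be an analytic norm-increasing $m$-concave operator with $\dim\ker T^*<\infty$. Then each invariant subspace $\Mc$ satisfies
$$\Mc=[\Mc\ominus T\Mc]_T,\qquad \dim(\Mc\ominus T\Mc)\le\dim\ker T^*.$$
\item[(iii)] There is an analytic norm-increasing $3$-isometry $T$ without the wandering subspace property such that every $\Gamma_k(T)$ belongs to every Schatten class $\mathcal S_p$, $p>0$.
\end{enumerate}
\end{theorem}

A $3$-isometry is an $m$-isometry for all $m\ge3$. Thus (iii) shows that, at each order $m\ge3$, finite rank in (i) cannot be relaxed to any Schatten condition. (In Suciu's example, $\Gamma_1(T)$ is invertible.) By the example of \cite{ACT}, the hypothesis that $T$ is norm-increasing cannot be dropped either. The dimension bound in (ii) is known for cyclic analytic $2$-isometries \cite{RS}, and for norm-increasing operators quasisimilar to a shift of finite multiplicity \cite{Ga}.

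Our proof of (i) does not use Theorem \ref{Suciu}, but it shares a starting point with \cite{Su}: the range of a power of $T$ has finite codimension, and the orbits of its vectors grow in a controlled way. Suciu follows this with a determinant estimate. We apply it instead to all the M\"obius transforms of $T$ at once, and then pass to boundary values.

Section 2 contains the proof of (i). Section 3 contains the proof of (ii), with applications to Dirichlet-type spaces. The example for (iii) is constructed in Section 4. The remainder of this section collects some preliminaries. The classical facts about Hardy spaces and harmonic functions used below may be found in \cite{Du}, and in \cite[Chapter V]{SF} for Hilbert space valued functions.

\subsection{M\"obius transforms and a functional model}

If $T$ is $m$-concave, then
\begin{equation}\label{newton}
\|T^kx\|^2\le\sum_{j=0}^{m-1}\binom kj\inp{\beta_j(T)x}{x},\qquad x\in\Hc,\ k\in\N.
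\end{equation}
Indeed, the right side minus the left side vanishes for $k<m$ and has non-negative $m$-th differences. Hence the spectral radius of $T$ is at most $1$. For any operator $T$ of spectral radius at most $1$ and any $z\in\D$, we write
$$b_z(w):=\frac{w-z}{1-\bar zw},\qquad T_z:=b_z(T).$$
Let $\Phi_T(Y):=T^*YT-Y$, so that $\beta_j(T)=\Phi_T^j(I)$. Expanding both sides gives
\begin{equation}\label{mob}
\Phi_{T_z}(Y)=(1-|z|^2)(I-zT^*)^{-1}\Phi_T(Y)(I-\bar zT)^{-1}.
\end{equation}
In particular, M\"obius transforms preserve contractions and isometries.

For a norm-increasing operator $T$, we use the notation
$$E:=\ker T^*,\qquad L:=(T^*T)^{-1}T^*,\qquad J:=(T^*T-I)^{1/2}.$$
Here $L$ is the adjoint of the Cauchy dual of $T$. We have $LT=I$ and $TL=I-P$, and hence
\begin{equation}\label{norm}
\|x\|^2=\|Px\|^2+\|JLx\|^2+\|Lx\|^2,\qquad x\in\Hc.
\end{equation}
In particular, $L$ is a contraction.

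\begin{lemma}\label{blaschke}
Let $T$ be norm-increasing and $m$-concave, and let $\varphi$ be a finite Blaschke product of degree $n\ge1$. Then $\varphi(T)$ is norm-increasing and $m$-concave. If $d:=\dim E<\infty$, then the range of $\varphi(T)$ has codimension $nd$.
\end{lemma}

\begin{proof}
For commuting $S_1,S_2$, we have $\Phi_{S_1S_2}(Y)=\Phi_{S_1}(Y)+S_1^*\Phi_{S_2}(Y)S_1$. Together with \eqref{mob}, this gives $\Phi_{\varphi(T)}=\Theta\Phi_T$, where $\Theta(Y)=\sum_{i=1}^n\psi_i(T)^*Y\psi_i(T)$ for some functions $\psi_i$ holomorphic near $\overline\D$. The map $\Theta$ is positive and commutes with $\Phi_T$. So $\beta_j(\varphi(T))=\Theta^j(\beta_j(T))$, and the first assertion follows.

Since $T-z=(I-zL)T$ and $I-zL$ is invertible, each $T_z$ is injective with range of codimension $d$. Codimensions of ranges add under composition of injective operators.
\end{proof}

\begin{lemma}\label{radial}
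If $R$ is a contraction and $f$ is a vector, then
$$\sup_{0<r<1}(1-r^2)\|(I-r\zeta R)^{-1}f\|^2<\infty\quad\text{for almost every }\zeta\in\T.$$
\end{lemma}

\begin{proof}
With $v=(I-zR)^{-1}f$, we have
$$(1-|z|^2)\|v\|^2\le\|v\|^2-|z|^2\|Rv\|^2=\operatorname{Re}\inp{(I+zR)(I-zR)^{-1}f}{f}.$$
The right side is a non-negative harmonic function of $z$, so it has finite radial limits almost everywhere.
\end{proof}

We also need the usual backward shift model of the contraction $L$ (cf.\ \cite{SF,S,AM}). For a norm-increasing $T$, $x\in\Hc$ and $w\in\D$, put
$$x(w):=P(I-wL)^{-1}x,\qquad (Wx)(w):=\big(x(w),\,JL(I-wL)^{-1}x\big).$$
Iterating \eqref{norm} shows that $W$ maps $\Hc$ into $H^2(E\oplus\Hc)$ and that
$$\|Wx\|^2=\|x\|^2-\lim_{n\to\infty}\|L^nx\|^2.$$
Thus $W$ is a contraction. It is isometric on $[E]_T$, because $L^nT^ke=0$ for $e\in E$ and $n>k$. If $S$ denotes multiplication by $w$, a comparison of Taylor coefficients gives
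\begin{equation}\label{inter}
WL=S^*W,\qquad WTx=SWx+(0,Jx).
\end{equation}
If $Wx=0$, then $PL^kx=0$ for all $k$, so $x=T^kL^kx$ for all $k$. Hence
\begin{equation}\label{kerW}
\ker W\subseteq T^\infty(\Hc).
\end{equation}
Finally, $\Pc_z(\xi):=(1-|z|^2)/|1-\bar z\xi|^2$ denotes the Poisson kernel.

\section{Wold-type decomposition on invariant subspaces}

In this section we prove Theorem \ref{main}(i). Its hypothesis is not obviously inherited by restrictions, so we replace it with one that is.

\begin{definition}
A norm-increasing $m$-concave operator $T$ on $\Hc$ is {\it tame} if there are $D\in\N$ and $C\ge1$ with the following property. For each $z\in\D$, there is a closed subspace $X_z$ of codimension at most $D$ in $\Hc$ such that
\begin{equation}\label{tame}
\|T_z^kx\|\le C^k\|x\|,\qquad x\in X_z,\ k\in\N.
\end{equation}
\end{definition}

\begin{theorem}\label{wold}
Every tame norm-increasing $m$-concave operator admits Wold-type decomposition.
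\end{theorem}

\begin{remark}\label{combo}
The codimension bound is used only in the following way. Given $x_0,\dots,x_D\in\Hc$ and $z\in\D$, there are scalars $p_0,\dots,p_D$ with $\sum_i|p_i|=1$ and $\sum_ip_ix_i\in X_z$.
\end{remark}

Three lemmas precede the proof. The first reduces Theorem \ref{main}(i) to Theorem \ref{wold} (cf.\ \cite[Lemma 2.1]{Su}).

\begin{lemma}\label{istame}
Let $T$ be norm-increasing and $m$-concave. If $\Gamma_{m-1}(T)$ has finite rank, then the restriction of $T$ to each invariant subspace is tame.
\end{lemma}

\begin{proof}
Suppose first that $d:=\dim E<\infty$, and let $X_z:=T_z^{m-1}\Hc$. By Lemma \ref{blaschke}, this subspace has codimension $(m-1)d$, and $T_z$ is norm-increasing and $m$-concave. Let $x=T_z^{m-1}y$. Then $\|T_z^iy\|\le\|x\|$ for $i<m$, so $|\inp{\beta_j(T_z)y}{y}|\le2^j\|x\|^2$ for $j<m$. By \eqref{newton}, applied to $T_z$ and $y$,
$$\|T_z^kx\|^2\le\sum_{j=0}^{m-1}\binom{k+m-1}{j}2^j\|x\|^2\le3^{k+m-1}\|x\|^2.$$
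So $T$ is tame, with $C=2^m$.

In general, let $E_0:=\ker\Gamma_{m-1}(T)$ and $e\in E_0$. Then $\|T^ke\|=\|e\|$ for $k<m$. By \eqref{newton} and the fact that $T$ is norm-increasing, this holds for all $k$. Hence $JT^ke=0$, that is, $T^*T^{k+1}e=T^ke$. Since also $T^*e=0$, the subspace $\Hc_0:=[E_0]_T$ reduces $T$ to an isometry. The adjoint of $T|_{\Hc_0^\perp}$ has its kernel inside the finite-dimensional space $E\ominus E_0$. So $T|_{\Hc_0^\perp}$ is tame, and adding $\Hc_0$ to its subspaces $X_z$ shows that $T$ is tame.

Finally, if $\Mc$ is invariant, then $(T|_\Mc)_z=T_z|_\Mc$, and $X_z\cap\Mc$ has codimension at most $D$ in $\Mc$.
\end{proof}

We next examine the quotient by $[E]_T$. The second step of the proof is in the spirit of the Sz.-Nagy--Foias criterion for a contraction to be similar to a unitary \cite[Chapter IX]{SF}.

\begin{lemma}\label{measure}
Let $T$ be a tame norm-increasing $m$-concave operator, and let $\wT$ be the operator which it induces on $\mathcal Q:=\Hc/[E]_T$. Then $L$ induces a contraction $R$ on $\mathcal Q$, we have $R=\wT^{-1}$, and the spectrum of $\wT$ lies in $\T$. Moreover, for each $f\in\mathcal Q$ and each bounded linear functional $\gamma$ on $\mathcal Q$, there is a complex Borel measure $\mu$ on $\T$ such that
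\begin{equation}\label{rep}
\gamma(\psi(\wT)f)=\int_\T\psi\,d\mu\quad\text{for every $\psi$ holomorphic near $\T$}.
\end{equation}
\end{lemma}

\begin{proof}
The subspace $[E]_T$ is invariant under $L$. From $LT=I$ and $TL=I-P$ we get $R=\wT^{-1}$. Both $\wT$ and $R$ have spectral radius at most $1$, so the spectrum of $\wT$ lies in $\T$.

\smallskip
{\it Step 1: $\kappa:=\sup_{z\in\D}\|\wT_z\|$ is finite.}
Fix $z$ and put $B:=\wT_z$. The spectrum of $B$ lies in $\T$, and $B^{-1}=(R-\bar z)(I-zR)^{-1}$ is a contraction. Let $x\in\mathcal Q$ be a unit vector. For $0\le i\le D$, choose a representative $x_i\in\Hc$ of $B^{-i}x$ with $\|x_i\|\le1$. Take $p_0,\dots,p_D$ as in Remark \ref{combo}, and let $p(w):=\sum_ip_iw^i$. By \eqref{tame},
$$\Big\|\sum_{i=0}^Dp_iB^{k-i}x\Big\|\le C^k,\qquad k\in\N.$$
The function $\Psi(w):=(I-wB)^{-1}x$ is holomorphic in $\D$. The $k$-th Taylor coefficient of $p\Psi$ is the sum above with the terms $i>k$ omitted. The omitted terms have total norm at most $1$, so this coefficient has norm at most $2C^k$. Therefore
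$$\|p(w)\Psi(w)\|\le4,\qquad |w|\le1/(2C).$$
The function
$$p\longmapsto\max_{1/(4C)\le\rho\le1/(2C)}\ \min_{|w|=\rho}|p(w)|$$
is continuous and strictly positive on the compact set of polynomials of degree at most $D$ with $\sum_i|p_i|=1$. It is thus bounded below by some $c>0$ which depends only on $C$ and $D$. Hence $\|\Psi\|\le4/c$ on some circle of radius $\rho\ge1/(4C)$. Cauchy's estimate gives $\|Bx\|=\|\Psi'(0)\|\le16C/c$.

\smallskip
{\it Step 2: the measure.}
Write $\gamma=\inp{\cdot}{g}$ with $g\in\mathcal Q$, and consider the harmonic function
\begin{align*}
u(z)&:=\sum_{k\ge0}\gamma(\wT^kf)\bar z^k+\sum_{k\ge1}\gamma(R^kf)z^k\\
&\phantom{:}=(1-|z|^2)\,\gamma\big((I-\bar z\wT)^{-1}(I-zR)^{-1}f\big).
\end{align*}
Since $(I-\bar z\wT)^{-1}=(I-zR)^{-1}R\wT_z$, Step 1 gives
$$|u(z)|\le\kappa(1-|z|^2)\|(I-zR)^{-1}f\|\,\|(I-\bar zR^*)^{-1}g\|.$$
By the Cauchy--Schwarz inequality and Parseval's identity,
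$$\int_\T|u(r\zeta)|\,d\sigma(\zeta)\le\kappa\|f\|\|g\|,\qquad0<r<1.$$
So $u$ is the Poisson integral of a complex measure $\mu$. Comparing coefficients gives \eqref{rep} for $\psi(\xi)=\xi^k$, $k\in\Z$. The general case follows by Laurent expansion.
\end{proof}

The last lemma will force such measures to vanish. It is used again in Section 3.

\begin{lemma}\label{vanish}
Let $T$ be norm-increasing and $m$-concave, and let $g\in H^2(E\oplus\Hc)$. For $x\in\Hc$ and $z\in\D$, put
$$\gamma(x):=\inp{Wx}{g},\qquad\gamma_z(x):=(1-|z|^2)^{1/2}\gamma\big((I-\bar zT)^{-1}x\big).$$
Then, for almost every $\zeta\in\T$, the following statements hold, with $z=r\zeta$ and $r\to1^-$:
\begin{enumerate}
\item[(i)] If $\eta_r\in\Hc$ and $\sup_r\|T_z\eta_r\|<\infty$, then $\gamma_z(\eta_r)\to0$.
\item[(ii)] Suppose that $T$ is tame and that $x_0(r),\dots,x_D(r)\in\Hc$ are bounded in $r$. Then there are scalars $p_i(r)$ with $\sum_i|p_i(r)|=1$ such that
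$$\sum_{i=0}^Dp_i(r)\,\gamma_z\big(T_z^kx_i(r)\big)\to0\quad\text{for every }k\in\N.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first exclude a countable set of points. Let $\mathcal G$ be the closure in $\Hc^m$ of $\{(Jx,JTx,\dots,JT^{m-1}x):x\in\Hc\}$, and let
$$K_\zeta:=\{v\in\Hc:(v,\zeta v,\dots,\zeta^{m-1}v)\in\mathcal G\},\qquad\zeta\in\T.$$
Since $\Phi_T^{m-1}(J^2)=\beta_m(T)\le0$, the Hermitian form
$$\big((u_j),(u_j')\big)\longmapsto\sum_{j=0}^{m-1}(-1)^{m-1-j}\binom{m-1}{j}\inp{u_j}{u'_j}$$
is negative semidefinite on $\mathcal G$. For $v\in K_\zeta$ and $v'\in K_{\zeta'}$, its value at $(\zeta^jv)_j$ and $(\zeta'^jv')_j$ is $(\zeta\bar\zeta'-1)^{m-1}\inp{v}{v'}$. This is zero when the two arguments coincide. By the Cauchy--Schwarz inequality for semidefinite forms, it is always zero. So the spaces $K_\zeta$ are mutually orthogonal, and $K_\zeta=\{0\}$ for all but countably many $\zeta$.

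Write $g=(g_1,g_2)$. By Fatou's theorem, almost every $\zeta$ satisfies
$$K_\zeta=\{0\},\qquad g(r\zeta)\to g(\zeta)\ \text{in norm},\qquad\int_\T\|g\|^2\Pc_{r\zeta}\,d\sigma\to\|g(\zeta)\|^2.$$
Fix such a $\zeta$.

(i) The vectors $\eta_r$ are bounded, because $T_z$ is norm-increasing. Put
$$y_r:=(1-r^2)^{1/2}(I-\bar zT)^{-1}\eta_r.$$
By \eqref{inter}, $(1-\bar zw)Wy_r=(1-r^2)^{1/2}W\eta_r+\bar z(0,Jy_r)$. We divide by $1-\bar zw$ and pair with $g$, to obtain
\begin{equation}\label{split}
\gamma_z(\eta_r)=(1-r^2)^{1/2}\inp{W\eta_r}{G_z}+\bar z\inp{Jy_r}{g_2(z)},
\end{equation}
where $G_z(w):=(wg(w)-zg(z))/(w-z)$. The first term tends to zero, since
\begin{align*}
(1-r^2)\|G_z\|^2&=\int_\T\|\xi g(\xi)-zg(z)\|^2\Pc_z(\xi)\,d\sigma(\xi)\\
&=\int_\T\|g\|^2\Pc_z\,d\sigma-r^2\|g(z)\|^2\to0.
\end{align*}
For the second term, \eqref{mob} shows that $\|Jy_r\|^2=\|T_z\eta_r\|^2-\|\eta_r\|^2$ is bounded. Also $(I-\bar zT)y_r\to0$ in norm, and so
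$$JT^jy_r-\bar z^{-j}Jy_r\to0,\qquad j\in\N.$$
As $\bar z^{-1}\to\zeta$ and $\mathcal G$ is weakly closed, every weak limit point of $Jy_r$ lies in $K_\zeta=\{0\}$. Thus $Jy_r\to0$ weakly. Since $g_2(z)$ converges in norm, the second term of \eqref{split} tends to zero as well.

(ii) Choose the $p_i(r)$ by Remark \ref{combo}. By \eqref{tame}, part (i) applies to $\eta_r=T_z^k\sum_ip_i(r)x_i(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wold}]
Let $M:=[E]_T$. Since $W$ is isometric on $M$, the space $WM$ is closed. We claim that $W\Hc=WM$.

Let $g\in H^2(E\oplus\Hc)$ be orthogonal to $WM$, and let $f\in\Hc$. The functional $\gamma=\inp{W\cdot}{g}$ vanishes on $M$, so we may also regard it as a functional on $\Hc/M$. We have to show that $\gamma(f)=0$. Let $\mu$ be the measure which Lemma \ref{measure} associates with $\gamma$ and the class $\tilde f$ of $f$. By \eqref{inter}, for $k\in\N$,
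$$\int_\T\bar\xi^k\,d\mu=\gamma(L^kf)=\inp{Wf}{S^kg}=\int_\T\bar\xi^k\inp{(Wf)(\xi)}{g(\xi)}\,d\sigma(\xi).$$
By the theorem of F. and M. Riesz, $d\mu=h\,d\sigma$ for some $h\in L^1(\sigma)$.

Let $\zeta$ be a Lebesgue point of $h$ at which the conclusions of Lemma \ref{radial} (for $R$ and $\tilde f$) and Lemma \ref{vanish} hold. For $z=r\zeta$ and $0\le i\le D$, let $x_i(r)\in\Hc$ be the representative of least norm of
$$(1-r^2)^{1/2}\,\wT_z^{-i}(I-zR)^{-1}\tilde f.$$
These vectors are bounded in $r$, because $\wT_z^{-1}$ is a contraction. By \eqref{rep},
$$\gamma_z\big(T_z^kx_i(r)\big)=\int_\T b_z^{\,k-i}\,\Pc_z\,h\,d\sigma.$$
Now $|b_z|=1$ on $\T$, and $\int b_z^{\,j}\Pc_z\,d\sigma=0$ for every integer $j\ne0$. Also $\int|h-h(\zeta)|\Pc_z\,d\sigma\to0$. Hence $\gamma_z(T_z^kx_i(r))$ tends to $h(\zeta)$ if $k=i$, and to $0$ otherwise. Lemma \ref{vanish}(ii) therefore yields
$$p_k(r)h(\zeta)\to0,\qquad k=0,\dots,D.$$
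Since $\sum_k|p_k(r)|=1$, we get $h(\zeta)=0$. So $\mu=0$ and $\gamma(f)=\mu(\T)=0$, which proves the claim.

By the claim and \eqref{kerW}, $\Hc=M+T^\infty(\Hc)$. The hyper-range reduces $T$ to a unitary \cite[Proposition 3.4]{S}. It is orthogonal to $E$, and hence to $M$. So the sum is orthogonal.
\end{proof}

Theorem \ref{main}(i) follows from Lemma \ref{istame} and Theorem \ref{wold}. As a consequence, no cyclic example of the kind found in \cite{ACT} can be norm-increasing, whatever its order.

\begin{corollary}
Let $T$ be any norm-increasing $m$-concave operator. Then its restriction to each finitely generated invariant subspace admits Wold-type decomposition.
\end{corollary}

\begin{proof}
If $\Mc=[x_1,\dots,x_n]_T$, then $\Mc\ominus T\Mc$ is spanned by the orthogonal projections of $x_1,\dots,x_n$ onto it. Apply Theorem \ref{main}(i) to $T|_\Mc$.
\end{proof}

\section{A Beurling-type theorem}

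Restrictions of an analytic operator are analytic. So the first assertion of Theorem \ref{main}(ii) follows from Theorem \ref{main}(i), and it remains to count the wandering vectors.

\begin{theorem}\label{index}
Let $T$ be an analytic norm-increasing $m$-concave operator with $d:=\dim\ker T^*<\infty$. Then $\dim(\Mc\ominus T\Mc)\le d$ for every invariant subspace $\Mc$.
\end{theorem}

\begin{proof}
By Section 2, $T$ is tame and $\Hc=[E]_T$. In particular, $W$ is an isometry. Suppose that $e_0,\dots,e_d\in\Mc\ominus T\Mc$ are linearly independent.

The functions $e_j(\cdot)$ belong to $H^2(E)$, so their $d$ coordinates lie in the field of quotients of $H^\infty$. These $d+1$ functions are therefore linearly dependent over that field. Clearing denominators, we find $c_0,\dots,c_d\in H^\infty$, not all zero, with $\sum_jc_j(z)e_j(z)=0$ on $\D$. After dividing by a power of $z$, we may assume that some $c_j(0)$ is non-zero. Put
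$$v(z):=\sum_{j=0}^dc_j(z)(I-zL)^{-1}Le_j.$$
Since $(T-z)L(I-zL)^{-1}x=x-x(z)$ for all $x\in\Hc$, we have
\begin{equation}\label{eigen}
(T-z)v(z)=\sum_{j=0}^dc_j(z)e_j\in\Mc,\qquad z\in\D.
\end{equation}
It suffices to prove that $v(0)\in\Mc$. For then the non-zero vector $\sum_jc_j(0)e_j$ lies in both $T\Mc$ and $\Mc\ominus T\Mc$, which is absurd.

Let $y\in\Mc^\perp$, and put $\gamma:=\inp{\cdot}{y}=\inp{W\cdot}{Wy}$ and $F(z):=\gamma(v(z))$. By \eqref{inter},
$$\gamma\big((I-zL)^{-1}x\big)=\int_\T\frac{\inp{(Wx)(\xi)}{(Wy)(\xi)}}{1-z\bar\xi}\,d\sigma(\xi),\qquad x\in\Hc.$$
The Cauchy integral of an integrable function belongs to $H^{1/2}$, so $F\in H^{1/2}$. We show that $F$ vanishes almost everywhere on $\T$.

Let $\zeta$ be a point at which $F$ has a finite radial limit $F(\zeta)$, and at which the conclusions of Lemma \ref{radial} (for $L$ and each $Le_j$) and Lemma \ref{vanish} (for $g=Wy$) hold. Fix distinct numbers $t_0,\dots,t_D\in(0,1)$. For $z=r\zeta$, put
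$$z_i:=\frac{r+t_i}{1+rt_i}\,\zeta,\qquad x_i(r):=(1-r^2)^{1/2}v(z_i).$$
Then
$$b_z(z_i)=t_i\zeta,\qquad1-\bar zz_i=\frac{1-r^2}{1+rt_i},\qquad1-|z_i|^2\ge\frac{(1-t_i^2)(1-r^2)}4.$$
The last inequality shows that the vectors $x_i(r)$ are bounded in $r$. By \eqref{eigen}, $\gamma(\psi(T)v(z_i))=\psi(z_i)F(z_i)$ for every $\psi$ holomorphic near $\overline\D$. Hence
$$\gamma_z\big(T_z^kx_i(r)\big)=(1+rt_i)(t_i\zeta)^kF(z_i),$$
and Lemma \ref{vanish}(ii) gives
$$\sum_{i=0}^Dt_i^k\,p_i(r)(1+rt_i)F(z_i)\to0,\qquad k=0,\dots,D.$$
The Vandermonde matrix $(t_i^k)$ is invertible, so $p_i(r)F(z_i)\to0$ for each $i$. Since $F(z_i)\to F(\zeta)$ and $\sum_i|p_i(r)|=1$, we get $F(\zeta)=0$.

It follows that $F=0$. In particular $v(0)\perp y$. As $y\in\Mc^\perp$ was arbitrary, $v(0)\in\Mc$.
\end{proof}

Let $D_\alpha$ be the space of holomorphic functions $f=\sum_ka_kz^k$ on $\D$ with $\|f\|^2:=\sum_k(k+1)^\alpha|a_k|^2<\infty$. The wandering subspace property for multiplication by a finite Blaschke product on these spaces is studied in \cite{GPS}, and it is sensitive to the choice of an equivalent norm \cite{Se}. For $\alpha>0$, no renorming is needed.

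\begin{corollary}
Let $\alpha>0$, let $\varphi$ be a finite Blaschke product of degree $n\ge1$, and let $M_\varphi$ denote multiplication by $\varphi$ on $D_\alpha$. Then every $M_\varphi$-invariant subspace $\Mc$ satisfies
$$\Mc=[\Mc\ominus\varphi\Mc]_{M_\varphi},\qquad\dim(\Mc\ominus\varphi\Mc)\le n.$$
\end{corollary}

\begin{proof}
Let $m:=\lceil\alpha\rceil+1$. The function $t^\alpha$ is increasing on $(0,\infty)$, and its $m$-th derivative is non-positive. So multiplication by $z$ is norm-increasing and $m$-concave on $D_\alpha$. By Lemma \ref{blaschke}, the same holds for $M_\varphi$, and $\dim\ker M_\varphi^*=n$. Since $\varphi$ has a zero in $\D$, the operator $M_\varphi$ is analytic. Now apply Theorem \ref{main}(ii).
\end{proof}

\begin{remark}
Ghara, Gupta and Reza \cite[Section 1]{GGR} ask, for $m\ge3$, whether all restrictions of the shift on their weighted Dirichlet-type spaces $\Hc_{\boldsymbol\mu}(\Ec)$ have the wandering subspace property. That shift is an analytic norm-increasing $m$-isometry whose adjoint has kernel $\Ec$. By Theorem \ref{main}(ii), the answer is affirmative for all $m$ whenever $\dim\Ec<\infty$.
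\end{remark}

\section{Schatten conditions do not suffice}

We now prove Theorem \ref{main}(iii). The description of $T$ by inputs and states, and the use of a functional defined as a limit, follow \cite[Proposition 3.1]{Su}. The new feature is that inputs occur only at a sparse sequence of times. Each input cancels the growth accumulated over a long block, and this allows the input operator to be very small.

\begin{example}
Let $\Kc$ have the orthonormal basis $\{a_k:k\in\Z\}\cup\{b_{n,k}:n,k\in\Z,\ n>k\}$. Define $A\in\mathcal B(\Kc)$ by
$$Aa_n=a_{n-1}+b_{n,n-1},\qquad Ab_{n,k}=b_{n,k-1}.$$
This is the shift with unit weights on the rootless quasi-Brownian tree used in \cite{CT2,K}. We have
\begin{equation}\label{powers}
A^ia_n=a_{n-i}+\sum_{l=n-i+1}^nb_{l,n-i},\qquad\|A^ia_n\|^2=1+i,
\end{equation}
and $A^i$ maps the basis to an orthogonal family. So $\|A^ix\|^2$ is an affine function of $i$ for each $x\in\Kc$. Let $\Kc_k$ be the closed span of $a_k$ and the vectors $b_{n,k}$, $n>k$. These spaces are mutually orthogonal, and $A\Kc_{k+1}\subseteq\Kc_k$.

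Define integers $n_j$ and $\delta_j$, $j\ge1$, by
$$n_1:=1,\qquad\delta_j:=\lceil n_jj^{-3/4}\rceil,\qquad n_{j+1}:=n_j+\delta_j.$$
The blocks $I_j:=\{n_j+1,\dots,n_{j+1}\}$ partition $\{2,3,\dots\}$. Since $n_j\ge j$, and $\log(1+t)\ge t/2$ on $[0,1]$, we have
\begin{equation}\label{sizes}
n_jj^{-3/4}\le\delta_j\le2n_jj^{-3/4},\qquad n_j\ge\exp(2j^{1/4}-2).
\end{equation}
Put
$$\pi_j:=n_jj^{-1/6},\qquad u_j:=\frac{a_{n_j}}{\pi_j},\qquad v_j:=u_j-A^{\delta_j}u_{j+1}\in\Kc_{n_j}.$$
By \eqref{powers} and the inequality $1+\delta_j\le n_{j+1}$,
\begin{equation}\label{small}
\|v_j\|\le2(j+1)^{1/6}n_j^{-1/2}\le2(j+1)^{1/6}\exp(1-j^{1/4}).
\end{equation}
Let $\Ec$ have the orthonormal basis $\{\varepsilon_j\}_{j\ge1}$. The $v_j$ are orthogonal, so $V\varepsilon_j:=jv_j$ defines a bounded operator $V:\Ec\to\Kc$.

Let $\Hc$ be the closed subspace of $\ell^2(\Ec)\oplus\ell^2(\Kc)$ consisting of the pairs $h=\big((c_k)_{k\ge0},(x_k)_{k\ge1}\big)$ which satisfy
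\begin{equation}\label{state}
x_k=Ax_{k+1}+Vc_k,\qquad k\ge1.
\end{equation}
For such $h$, put $x_0=x_0(h):=Ax_1+Vc_0$, and define $T\in\mathcal B(\Hc)$ by
$$Th:=\big((0,c_0,c_1,\dots),(x_0,x_1,x_2,\dots)\big).$$
{\it This operator has the following properties:
\begin{enumerate}
\item[(a)] $T$ is an analytic norm-increasing $3$-isometry.
\item[(b)] For each $k\ge1$, the operator $\Gamma_k(T)$ is diagonal, and its $j$-th diagonal entry is $O(\exp(-j^{1/4}))$.
\item[(c)] $T$ does not have the wandering subspace property.
\end{enumerate}}

To see (a), note that $\|Th\|^2=\|h\|^2+\|x_0(h)\|^2$ and $x_0(Th)=Ax_0(h)$. Hence
\begin{equation}\label{orbit}
\|T^kh\|^2=\|h\|^2+\sum_{i=0}^{k-1}\|A^ix_0(h)\|^2.
\end{equation}
This is a non-decreasing polynomial in $k$ of degree at most two, so $T$ is a norm-increasing $3$-isometry. If $h\in T^\infty(\Hc)$, then every $c_k$ is zero, and $x_l=A^{k-l}x_k$ for $1\le l\le k$. Thus $\|x_l\|^2$ is an affine function of $l\ge1$. Being summable, it vanishes. So $T$ is analytic.

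The range of $T$ consists of the $h\in\Hc$ with $c_0=0$, since deleting the first entries $c_0$ and $x_1$ of such an $h$ gives a preimage. Hence $\ker T^*$ consists of the pairs whose only possibly non-zero entry is $c_0$, and we identify it with $\Ec$. By \eqref{orbit},
$$\Gamma_k(T)=\sum_{i=0}^{k-1}V^*A^{*i}A^iV.$$
For fixed $i$, the vectors $A^iv_j\in\Kc_{n_j-i}$ are orthogonal. So (b) follows from \eqref{small}.

For (c), we construct a vector $h_0\in\Hc$ and a bounded functional $\Lambda$ which separates it from $[\ker T^*]_T$. Define $h_0$ by $c_{n_j}:=\varepsilon_j/j$ for $j\ge1$, with all other $c_k$ zero, and by
$$x_1:=u_1,\qquad x_k:=A^{n_{j+1}-k}u_{j+1}\quad(k\in I_j).$$
Then $x_{n_j}=u_j$, and \eqref{state} holds by the definition of $v_j$. By \eqref{powers} and \eqref{sizes},
$$\sum_{k\in I_j}\|x_k\|^2\le\frac{\delta_j^2}{\pi_{j+1}^2}\le4j^{-3/2}(j+1)^{1/3}.$$
This is summable in $j$, so $h_0\in\Hc$.

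Next, let $s_j:=(\pi_{j+1}-\pi_j)/\delta_j$. We have
$$\delta_js_j=\delta_j(j+1)^{-1/6}-n_j\big(j^{-1/6}-(j+1)^{-1/6}\big).$$
Both terms on the right lie between $0$ and $\delta_jj^{-1/6}$; for the second, use $n_jj^{-7/6}\le\delta_jj^{-5/12}$. So $|s_j|\le j^{-1/6}$, and
\begin{equation}\label{dual}
\sum_{j\ge1}\frac{\delta_js_j^2}{n_j}\le2\sum_{j\ge1}j^{-13/12}<\infty.
\end{equation}
Put $q_k:=\pi_j+(k-n_j)s_j$ for $n_j\le k\le n_{j+1}$, and
$$y_k:=q_ka_k+\sum_{j\ge1}s_j\min\{1,k/n_j\}\sum_{n\in I_j,\ n>k}b_{n,k},\qquad k\ge1.$$
By \eqref{dual}, $y_k\in\Kc_k$. Observe that
$$A^*a_k=A^*b_{k+1,k}=a_{k+1},\qquad A^*b_{n,k}=b_{n,k+1}\quad(n>k+1).$$
If $k+1\in I_j$, then the coefficient of $b_{k+1,k}$ in $y_k$ is $s_j=q_{k+1}-q_k$. It follows that
$$y_{k+1}-A^*y_k=\sum_{j:\,n_j>k}\frac{s_j}{n_j}\sum_{n\in I_j}b_{n,k+1}.$$
Each $j$ occurs here for fewer than $n_j$ values of $k$. So \eqref{dual} gives
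\begin{equation}\label{defect}
\sum_{k\ge1}\|y_{k+1}-A^*y_k\|^2<\infty.
\end{equation}
Moreover, by \eqref{powers},
$$\inp{u_j}{y_{n_j}}=1,\qquad\inp{A^{\delta_j}u_{j+1}}{y_{n_j}}=\frac{\pi_j+\delta_js_j}{\pi_{j+1}}=1.$$
Thus $v_j\perp y_{n_j}$. Since $v_j\perp\Kc_k$ for $k\ne n_j$, we conclude that $V^*y_k=0$ for all $k\ge1$.

For an arbitrary $h\in\Hc$, \eqref{state} now gives $\inp{x_k}{y_k}=\inp{x_{k+1}}{A^*y_k}$. By \eqref{defect}, the formula
$$\Lambda(h):=\lim_{k\to\infty}\inp{x_k}{y_k}=\inp{x_1}{y_1}+\sum_{k\ge1}\inp{x_{k+1}}{y_{k+1}-A^*y_k}$$
defines a bounded linear functional on $\Hc$. A vector in $T^i(\ker T^*)$ has $x_k=0$ for $k>i$, so $\Lambda$ vanishes on $[\ker T^*]_T$. On the other hand, taking the limit along $k=n_j$ gives $\Lambda(h_0)=1$. This proves (c), and with it Theorem \ref{main}(iii). \qed
\end{example}

Theorem \ref{main} leaves a gap between finite rank and the decay $\exp(-j^{1/4})$ in (b). We do not know whether some faster rate of decay of the eigenvalues of $\Gamma_{m-1}(T)$, for instance a geometric one, forces Wold-type decomposition.

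\begin{thebibliography}{99}

\bibitem{AM} A. Aleman and B. Malman, {\it Hilbert spaces of analytic functions with a contractive backward shift}, arXiv:1805.11842.

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, {\it Beurling's theorem for the Bergman space}, Acta Math. {\bf 177} (1996), 275--310.

\bibitem{ACT} A. Anand, S. Chavan and S. Trivedi, {\it Analytic $m$-isometries without the wandering subspace property}, Proc. Amer. Math. Soc. {\bf 148} (2020), 2129--2142.

\bibitem{CT1} S. Chavan and S. Trivedi, {\it Failure of the wandering subspace property for analytic norm-increasing $3$-isometries}, arXiv:2212.04446.

\bibitem{CT2} S. Chavan and S. Trivedi, {\it Wold-type decomposition for left-invertible weighted shifts on a rootless directed tree}, Studia Math. {\bf 287} (2026), 205--226.

\bibitem{Du} P. L. Duren, {\it Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{GPS} E. A. Gallardo-Guti\'errez, J. R. Partington and D. Seco, {\it On the wandering property in Dirichlet spaces}, arXiv:1904.02974.

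\bibitem{Ga} M. F. Gamal', {\it On expansive operators that are quasisimilar to the unilateral shift of finite multiplicity}, J. Operator Theory {\bf 93} (2025), 355--391.

\bibitem{GGR} S. Ghara, R. Gupta and Md. R. Reza, {\it Analytic $m$-isometries and weighted Dirichlet-type spaces}, J. Operator Theory {\bf 88} (2022), 445--477.

\bibitem{K} A. Kujur, {\it Wold-type decompositions for norm-increasing $m$-concave weighted shifts on directed trees}, arXiv:2609.14662.

\bibitem{R} S. Richter, {\it Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. {\bf 386} (1988), 205--220.

\bibitem{RS} S. Richter and C. Sundberg, {\it Multipliers and invariant subspaces in the Dirichlet space}, J. Operator Theory {\bf 28} (1992), 167--186.

\bibitem{Se} D. Seco, {\it A $z^k$-invariant subspace without the wandering property}, arXiv:1807.04679.

\bibitem{S} S. Shimorin, {\it Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. {\bf 531} (2001), 147--189.

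\bibitem{Su} L. Suciu, {\it Hereditary Wold decompositions for expansive three-concave operators}, arXiv:2612.08316.

\bibitem{SF} B. Sz.-Nagy and C. Foias, {\it Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\end{thebibliography}

\end{document}
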